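\documentclass{llncs}

\usepackage{amsmath,amssymb,hyperref}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\keywordname\enspace\ignorespaces#1}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\at}{\mathbin{@}}

\begin{document}

\mainmatter

\title{Almost All Bipermutive Cellular Automata Are Physically Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A cellular automaton is physically universal if every function on the patterns of a finite region can be implemented by initializing the other cells and waiting. The known examples were designed for this purpose. We show that no design is needed: for every interval neighborhood extending to both sides, the proportion of bipermutive rules that are physically universal tends to one as the alphabet grows. For these rules, at most times, random surroundings implement an almost uniformly random function. We also obtain physically universal automata for every nontrivial alphabet and positive radius, except for two symbols with radius one.
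\keywords{cellular automaton, physical universality, bipermutivity, automaton group}
\end{abstract}

\section{Introduction}

If a cellular automaton (CA) is regarded as a law of physics, one can ask how much control over matter this law allows. Janzing \cite{Ja10} proposed a demanding standard. A CA is \emph{physically universal} if, for every function $h$ on the patterns of a finite region, the remaining cells can be filled with a \emph{gadget} which, after a fixed time, has replaced any pattern $P$ in the region by $h(P)$. The input is not encoded, and the output must appear at a prescribed place.

Schaeffer \cite{Sc14} found the first such CA, in two dimensions, and Salo and T\"orm\"a \cite{SaTo15} found one in one dimension, with 16 states and radius 2. A quantum CA \cite{Sc15} and a Turing machine \cite{SaTo23} followed. The proofs for these CA share a plan. The rule is chosen so that every finite pattern falls apart into free particles, and the gadget catches the particles and feeds them to a circuit. This leaves open whether physical universality is a peculiarity of such tame laws, or something to expect also from a chaotic law that nobody has designed.

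We prove that the latter is the case for \emph{bipermutive} CA \cite{He69}, the classical family of chaotic rules that act as a permutation in each of their two extreme arguments. For every neighborhood $[-l,r]$ with $l, r \geq 1$, \emph{the proportion of bipermutive rules on $q$ symbols that are physically universal tends to $1$ as $q \to \infty$} (Theorem~\ref{thm:Random}). The gadgets need no design either. Along a set of times of density one, the function implemented by a uniformly random gadget converges in distribution to a uniformly random function (Theorem~\ref{thm:Main}).

Our criterion can be checked by hand for very small rules, such as
\[ x_{i-1} + x_i^2 + x_{i+1} \bmod 3 \qquad \text{and} \qquad x_{i-1} + x_i x_{i+1} + x_{i+2} \bmod 2. \]
Salo and T\"orm\"a asked for which alphabets and radii a physically universal CA exists. Theorem~\ref{thm:Small} answers this for all pairs but that of the elementary CA. Unlike the examples cited above, ours are not reversible. We obtain no polynomial bound on the running time, which those examples have.

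Typical universality was known for intrinsic universality, in a different class of rules \cite{Th05}. That notion allows the data to be encoded in a well-behaved set of configurations. In the recent work \cite{CaDeMa26}, a function may appear at any cell of the spacetime diagram. We have neither freedom: the influence of the input spreads over a cone, and the output has to be produced in the middle of it.

The proof runs all inputs in the same random gadget, and shows that the resulting spacetime diagrams become locally independent. We first show that any two of them share only a sublinear amount of information. Two automaton groups attached to the rule then turn this into independence of any number of diagrams. Several tools are borrowed. The quasigroup presentation and the use of symmetry groups of conditional measures are familiar from measure rigidity for CA \cite{HoMaMa03,Pi05}. We also use the double commutator argument for branch groups \cite{Gr00}, the growth of entropy under convolution \cite{LiMePe99,Ho14}, and the commutator argument by which a subgroup of a product is controlled through its projections to pairs \cite{Ri76}.

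\section{Definitions}

Let $A$ be a set of $q \geq 2$ \emph{symbols}, let $l, r \geq 1$, and put $d = l + r$. A \emph{local rule} $\phi : A \times A^{d-1} \times A \to A$ defines the CA $f(x)_i = \phi(x_{[i-l,i+r]})$ on $A^\Z$. We always assume that $f$ is \emph{bipermutive}, that is, $(a,c) \mapsto \phi(a,b,c)$ is a Latin square for every $b \in A^{d-1}$. Given finite $D, E \subset \Z$, a gadget $x \in A^{\Z \setminus D}$ \emph{implements} in time $t$ the function $P \mapsto f^t(x \cup P)_E$ from $A^D$ to $A^E$. As in \cite{SaTo15}, $f$ is \emph{physically universal} if, for all $D$ and $E$, every function is implemented by some gadget in some time.

The elements of $B = A^d$ are called \emph{letters}. We apply $f$ also to finite words, which it shortens by one letter. Thus $a * b = f(ab)$ is a Latin square on $B$, and $f(b_1 \cdots b_n) = (b_1 * b_2) \cdots (b_{n-1} * b_n)$. A word has exactly one preimage under $f^j$ with prescribed values in $dj$ given consecutive symbols.

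An \emph{automorphism} is a permutation $g$ of the finite words over an alphabet that preserves lengths and prefixes. Automorphisms form a compact group, and act also on infinite words. The \emph{section} $g|_w$ is defined by $g(ww') = g(w) g|_w(w')$. We write $g^{[b]}$ for the action of $g$ on words of length $b$, and similarly for groups. The automorphism $h \at w$ maps $ww'$ to $w h(w')$ and fixes all words not beginning with $w$. For a group $\Lambda$ of automorphisms over $B$, we put $\Lambda_L = \prod_{w \in B^L} \Lambda \at w$.

Entropy $H$, mutual information $I$ and logarithms are in base $|B|$. If $G$ is a random element of a finite group, $M$ is a subgroup and $\Gs$ is a random variable, the \emph{deficiency} of $G$ given $\Gs$ is
\[ \delta_M(G \mid \Gs) = \log |M| - H(G \mid GM, \Gs). \]
This is the expected relative entropy of the conditional law of $G$ with respect to the nearest right $M$-invariant law. When $G$ is a truncated automorphism, $M$ is understood to be truncated to the same length. We have
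\begin{gather}
\delta_M(G \mid \Gs) \leq \delta_M(G \mid \Gs, \Ss) \leq \delta_M(G \mid \Gs) + I(G ; \Ss \mid \Gs), \label{eq:Side} \\
\sum_{w \in B^L} \delta_\Lambda \big( (G|_w)^{[b]} \mid \Gs, G^{[L]} \big) \leq \delta_{\Lambda_L} \big( G^{[L+b]} \mid \Gs \big). \label{eq:Share}
\end{gather}
The first line follows from the chain rule, and the second from subadditivity of entropy. Together they say that the cost of side information is shared between all the sections.

We also use a standard \emph{random walk fact}. Suppose that a finite group is generated by elements $g_a$ for $a \in B$. Then the law of a product of $N$ independent uniformly chosen generators is, as $N \to \infty$, within $o(1)$ of the uniform law on a coset of the normal closure of the elements $g_a g_{a'}^{-1}$.

\section{The Cellular Automata}

We single out a class of rules by two nonlinearity conditions. In Section~\ref{sec:Check} we show that almost all rules satisfy them.

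Written in letters, a spacetime diagram of $f$ is an array satisfying
\begin{equation}
\label{eq:Array}
x(m,n) = x(m,n-1) * x(m-1,n).
\end{equation}
A \emph{row} has fixed $m$, a \emph{column} has fixed $n$, and an \emph{antidiagonal} has fixed $m+n$. The antidiagonals are the successive configurations. Increasing $m$ by one moves a letter $r$ cells to the left, and increasing $n$ moves it $l$ cells to the right. Hence $x(m+lt, n+rt)$ occupies the same cells as $x(m,n)$, but $dt$ steps later.

Consider the triangle with corners $(m,n-i+1)$, $(m,n)$ and $(m-i+1,n)$. Since any two letters in~\eqref{eq:Array} determine the third, the three sides of the triangle determine each other through fixed bijections of $B^i$. We call this the \emph{triangle property}.

Given $u \in B^m$ and $z \in B^n$, put $x(i,0) = u_i$ and $x(0,j) = z_j$, and fill in $[1,m] \times [1,n]$. Denote the last column by $\alpha_z(u)$ and the last row by $\beta_u(z)$. Then $\alpha_z$ and $\beta_u$ are automorphisms, and
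\begin{equation}
\label{eq:Sections}
\alpha_{zz'} = \alpha_{z'} \alpha_z, \quad \beta_{uu'} = \beta_{u'} \beta_u, \quad \alpha_z|_u = \alpha_{\beta_u(z)}, \quad \beta_u|_z = \beta_{\alpha_z(u)}.
\end{equation}
If $n \geq m$, then $\alpha_z(u)$ is in bijection with the last $m$ letters of $\beta_u(z)$. In particular, it is uniformly distributed when $z$ is.

Let $K$ be the closed group generated by the $\alpha_a$ for $a \in B$, and let $K_0$ be the closed normal closure in $K$ of the elements $\alpha_a \alpha_{a'}^{-1}$. By the last remark, $K_0$ is transitive on every $B^m$. Define $K^*$ and $K_0^*$ in the same way from $\beta$.

\begin{definition}
A \emph{branching subgroup} of $K$ is a closed normal subgroup $\Lambda \leq K_0$ of $K$ such that $\Lambda \at w \subset \Lambda$ for all words $w$ and, for some constant $\kappa$, any two infinite words with the same first $\kappa$ letters lie in the same $\Lambda$-orbit. The CA $f$ is \emph{branching} if $K$ has a branching subgroup $\Lambda$, and $K^*$ has a branching subgroup $\Lambda^* \leq K_0^*$.
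\end{definition}

\begin{lemma}
\label{lem:Derived}
Let $\Lambda'$ be the closed commutator subgroup of a branching subgroup $\Lambda$. Then $\Lambda'$ is a branching subgroup. If a subgroup of $K^{[L+b]}$ is normalized by $K_0^{[L+b]}$ and acts nontrivially on $B^L$, then it contains $(\Lambda'_L)^{[L+b]}$.
\end{lemma}

\begin{proof}
Suppose that $g(w) \neq w$ and $h, h' \in \Lambda$. The commutator $[g, h \at w]$ fixes $w$ and has section $h^{\pm 1}$ there, so its commutator with $h' \at w$ is $[h^{\pm 1}, h'] \at w$. Conjugating by $K_0$ gives the second claim. Every word of length $\kappa + 1$ is moved by some $g \in \Lambda$, so the first commutator shows that $\Lambda'$ has the orbit property with constant $2\kappa + 1$. The other properties are inherited from $\Lambda$. \qed
\end{proof}

The second condition concerns preimages. For $j, J \geq 1$, a \emph{pair of pasts} is a pair $(X, \tilde X) \in B^{2J} \times B^{J+j}$ with $f^J(X) = f^j(\tilde X)$. It is \emph{false} if $f^{J-1}(X) \neq f^{j-1}(\tilde X)$. These two words then differ within every $d$ consecutive symbols, since they have the same image.

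A \emph{left move} changes the first half of $X$ arbitrarily, and replaces $\tilde X$ by the unique word that completes the pair and has the same last $j$ letters as before. A \emph{right move} changes the second half of $X$ and keeps the first $j$ letters of $\tilde X$. Moves preserve falsity. Pairs connected by moves form a \emph{class}, and a class contains the same number of pairs over each $X$, which we call its \emph{degree}.

\begin{definition}
The CA $f$ is \emph{twisting} if there is a constant $C$ such that, for every $j$, there is a $J$ for which all classes of false pairs have degree at least $|B|^j / C$.
\end{definition}

Both conditions are invariant under reflection of the rule. Until the end of Section~\ref{sec:Frames}, we assume that $f$ satisfies them, and that $l \geq r$.

\section{The Coupled Diagrams}
\label{sec:Coupled}

Fix $k \geq 2$ distinct inputs in $B^p$, and surround them with the same uniformly random gadget. We obtain $k$ arrays, called \emph{copies}. Time zero is the antidiagonal $m + n = p + 1$, and the input is its part with $m, n \geq 1$.

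\begin{definition}
We use the following terms for each copy.
\begin{itemize}
\item The \emph{controls} are the letters $u_m = x(m,0)$ and $v_n = x(0,n)$ for $m, n > p$.
\item For $s \geq p$, the \emph{cone word} is $y_s = x(s,1)\, x(s-1,2) \cdots x(1,s)$.
\item For $m, n \geq p$, the \emph{frames} at $(m,n)$ are
\[ \rho_{m,n} = \alpha_{x(m,1) \cdots x(m,n)} \quad \text{and} \quad \tau_{m,n} = \beta_{x(1,n) \cdots x(m,n)}. \]
\end{itemize}
\end{definition}

The controls are the same in all copies, and by the triangle property they are independent and uniform. For the same reason,
\begin{equation}
\label{eq:Grow}
y_{s+j} = f^j(a\, y_s\, b),
\end{equation}
where $a, b \in B^j$ are common to all copies, uniform, and independent of each other and of the words $y_s$.

In a single copy, the word $x(m,1) x(m,2) \cdots$ is uniform for $m \geq 2p$. Indeed, its first $p$ letters are made uniform by the controls $u_{p+1}, \ldots, u_m$, and each later letter depends bijectively on a new control $v_n$.

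The frames at $(m,n)$ depend only on the controls up to $u_m$ and $v_n$, and they tell what the later controls will do. Column $n$ continues as $\rho_{m,n}(u_{m+1} u_{m+2} \cdots)$, and row $m$ continues as $\tau_{m,n}(v_{n+1} v_{n+2} \cdots)$. Increasing $m$ along a control word $u$, or $n$ along a control word $v$, acts on the frames by
\begin{equation}
\label{eq:Steps}
(\rho, \tau) \mapsto (\rho|_u,\ \beta_{\rho(u)} \tau), \qquad (\rho, \tau) \mapsto (\alpha_{\tau(v)} \rho,\ \tau|_v).
\end{equation}

\section{The Decorrelation Lemma}

Let $y_s$ and $y'_s$ be the cone words of two copies. In each step, the pair grows by two letters and consumes two random letters. We show that almost none of this randomness is lost. The first lemma says that a false past is forgotten when it is followed along a long word.

For functions on $B^J \times B^j$, we use the norm $\|\Phi\|^2 = \E_a \sum_{e} \Phi(a,e)^2$, where $a \in B^J$ is uniform.

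\begin{lemma}
\label{lem:Forget}
For all $j$ and $\epsilon > 0$, there are arbitrarily large $J$ with the following property. Let $e \in B^j$ and $S \subset B^J$ satisfy $f^{J-1}(c) \neq f^{j-1}(e)$ for all $c \in S$. For $a \in B^J$ and $e' \in B^j$, let $\Phi(a,e')$ be the probability, over uniform $c \in B^J$, that $c \in S$ and the $f^j$-preimage of $f^J(ac)$ that begins with $e'$ ends with $e$. Then
\[ \Phi \leq C |B|^{-j} \Pr(c \in S) + \Phi' \quad \text{with} \quad \|\Phi'\| \leq \epsilon. \]
\end{lemma}

\begin{proof}
Let $J_1$ be given for $j$ by the twisting condition. On functions on $B^{J_1} \times B^j$, define $(T\Psi)(a,e') = \E_c \Psi(c,e'')$, where $e''$ is the end of the preimage of $f^{J_1}(ac)$ that begins with $e'$. This operator is positive and has norm at most $1$.

View $\Psi$ as a function of a pair of pasts, through the second half of $X$ and the last $j$ letters of $\tilde X$. It is then invariant under left moves, and $\|T\Psi\| = \|\Psi\|$ exactly when it is also invariant under right moves. Let $\Pi$ be the orthogonal projection that averages over classes. The space is finite-dimensional, so for some $\gamma > 0$,
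\begin{equation}
\label{eq:Gap}
\|\Psi\|^2 - \|T\Psi\|^2 \geq \gamma \|\Psi - \Pi \Psi\|^2.
\end{equation}
If $\Psi \geq 0$ is supported on false pairs, the twisting condition gives
\begin{equation}
\label{eq:Flat}
\Pi \Psi \leq C |B|^{-j} \, \E_c \sum\nolimits_{e''} \Psi(c,e'').
\end{equation}

Let $J = R J_1$ with $R$ large, and let $X \in B^{2J}$ be uniform. For $n = 0, J_1, \ldots, J$, let $\Phi_n(W,e')$ be the probability, given $X_{(n,n+J]} = W$, that $X_{(J,2J]} \in S$ and the preimage $\tilde X$ of $f^J(X)$ with $\tilde X_{(n,n+j]} = e'$ ends with $e$. Then $\Phi_0 = \Phi$ and $\|\Phi_J\| \leq 1$.

Fix $W' \in B^{J-J_1}$. The maps $a \mapsto f^{J-J_1}(aW')$ and $c \mapsto f^{J-J_1}(W'c)$ are bijections of $B^{J_1}$, and the concatenation of their values is $f^{J-J_1}(aW'c)$. In these coordinates, $\Phi_{n-J_1}(\,\cdot\, W', \cdot)$ is the image of $\Phi_n(W' \cdot\,, \cdot)$ under $T$, and the latter function is supported on false pairs.

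In one of the $R$ steps from $\Phi_J$ to $\Phi_0$, the squared norm drops by at most $1/R$. By~\eqref{eq:Gap}, the corresponding $\Phi_n$ is within $(\gamma R)^{-1/2}$ of $\Pi \Phi_n$, where $\Pi$ is applied separately for each $W'$. By~\eqref{eq:Flat},
\[ \Pi \Phi_n \leq C |B|^{-j} \Pr \big( X_{(J,2J]} \in S \mid X_{(n,n+J-J_1]} = W' \big). \]
The remaining steps turn this probability into its expectation given $X_{(0,J]}$, which is $\Pr(c \in S)$. They do not increase the norm of the error. \qed
\end{proof}

\begin{lemma}[Decorrelation Lemma]
\label{lem:Decor}
We have $I(y_s ; y'_s) = o(s)$.
\end{lemma}

\begin{proof}
A \emph{joint past of depth $j$} of $(y_s, y'_s)$ is a pair of $f^j$-preimages of these words that agree in their first $j$ letters and in their last $j$ letters. The \emph{true} one is given by~\eqref{eq:Grow}. If $Z_{s,j}$ is the number of joint pasts, then
\begin{equation}
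\label{eq:Loss}
H(y_s, y'_s) \geq H(y_{s-j}, y'_{s-j}) + 2j - \log \E Z_{s,j}.
\end{equation}

Let $Y_{s,j}$ count the joint pasts of depth $j$ whose image under $f^{j-1}$ is not the true past of depth one. Given any untrue joint past, take the largest $i < j$ such that its image under $f^{j-i}$ is true, and delete $i$ letters from both ends. For each $i$ this operation is injective, so
\[ Z_{s,j} \leq 1 + \sum\nolimits_{i<j} Y_{s-i,j-i}. \]
It thus suffices to bound $\limsup_s \E Y_{s,j}$ independently of $j$. Then~\eqref{eq:Loss} gives $\liminf_s H(y_s,y'_s)/s \geq 2 - O(\log j)/j$ for all large $j$, while each word has entropy at most $s$.

Fix $j$, and take a large $J$ from Lemma~\ref{lem:Forget} for $\epsilon = |B|^{-3j}$. Write $y_s = f^J(a\, y_{s-J}\, b)$, and let $c$ and $c'$ be the first $J$ letters of $y_{s-J}$ and $y'_{s-J}$. Then $y_s$ and $y'_s$ begin with $f^J(ac)$ and $f^J(ac')$, and their other letters do not depend on $a$.

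Let $e$ and $e'$ be the letters in positions $(J,J+j]$ of two preimages. The preimages have the same last $j$ letters if and only if $e' = \theta(e)$, for a permutation $\theta$ that does not depend on $a$. Hence
\[ \E Y_{s,j} \leq |B|^j \, \E \max_{e,e'} \pi(c,c',e,e'). \]
Here the maximum is restricted by $f^{j-1}(e) \neq f^{J-1}(c)$, and $\pi$ is the probability over $a$ that the preimage of $f^J(ac)$ ending with $e$ and the preimage of $f^J(ac')$ ending with $e'$ have the same first $j$ letters.

Suppose first that $c$ and $c'$ are independent and uniform. Fix $c'$, partition the values of $c$ according to a maximizing pair $(e,e')$, and apply Lemma~\ref{lem:Forget} to each of the $|B|^{2j}$ parts. This gives
\[ \E \max \pi \leq C|B|^{-j} + |B|^{2j} \epsilon = (C+1) |B|^{-j}. \]

It remains to compare the actual law of $(c,c')$ with the uniform one. By the triangle property, we may instead consider the first $J$ letters of row $s-J$ in the two copies. These are $\beta_u(z)$ and $\beta_u(z')$, where $u$ is a long uniform word independent of $z$ and $z'$, which come from row $p$. The prefixes $w, w' \in B^p$ of $z$ and $z'$ are distinct, since the inputs are. By the random walk fact, the law of $\beta_u^{[J]}$ is asymptotically right-invariant under $(\Lambda^* \at w) \times (\Lambda^* \at w')$. So the law of the pair is asymptotically a mixture of uniform laws on sets defined by two prefixes of length $p + \kappa$. For large $s$ its density is at most $2|B|^{2(p+\kappa)}$, which does not depend on $j$. \qed
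\end{proof}

\section{Randomizing the Frames}
\label{sec:Frames}

The Decorrelation Lemma has no analogue for three copies, since $3s$ letters cannot be made independent by $2s$ controls. We therefore pass to the frames, where the group structure can be used.

\subsection{Sections of a Long Product}

Fix $L \geq b \geq 1$. Let $z \in B^N$ and $u \in B^\N$ be independent and uniform, and put
\[ G_i = \alpha_z|_{u_1 \cdots u_i}, \qquad \Gs_i = \big( u, G_0^{[L]}, \ldots, G_{i-1}^{[L]} \big). \]
The point of the next lemma is that a length $N$ linear in $i$ is enough.

\begin{lemma}
\label{lem:Sections}
There is a constant $C_1$, depending on $L$ and $b$, such that
\[ \delta_{\Lambda'_L} \big( G_i^{[L+b]} \mid \Gs_i \big) \leq 1 \quad \text{whenever } N \geq C_1 (i+1). \]
\end{lemma}

\begin{proof}
All constants in this proof are independent of $i$ and $N$. Let $h_i = H(G_i^{[L]} \mid \Gs_i)$ and $h_{\max} = \log |K^{[L]}|$. Since $\beta_{u_1}(z)$ is uniform and independent of $u$, the sequence $(G_i, u_{i+1})$ is stationary, so $h_i$ is nonincreasing. The uniform word $\alpha_z(u_1 \cdots u_N)$ is independent of $u$ and determined by $\Gs_N$, whence
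\[ N \leq h_0 + \cdots + h_{N-1} \leq i h_{\max} + N h_i. \]
Thus $h_i \geq 1/2$ for the length $N_1 = \lceil 2 (i+1) h_{\max} \rceil$.

By the random walk fact, there is a constant $N_2$ such that, for a uniform word $z'$ of length $N_2$, the element $\alpha_{z'}^{[L+b]}$ takes every value in a coset of $K_0^{[L+b]}$ with positive probability.

Now consider a uniform word $z_1 z_2 z_3$ whose parts have lengths $N_1$, $N_2 + i$ and $N$. Put $w = \alpha_{z_1}(u_1 \cdots u_i)$ and $w' = \alpha_{z_2}(w)$. The section $G_i$ for this word is $Y_3 Y_2 Y_1$, where
\[ Y_1 = \alpha_{z_1}|_{u_1 \cdots u_i}, \qquad Y_2 = \alpha_{z_2}|_w, \qquad Y_3 = \alpha_{z_3}|_{w'}. \]
Condition on $u$, on $z_2$, and on the earlier sections of $\alpha_{z_1}$ along $u$ and of $\alpha_{z_3}$ along $w'$, truncated to length $L$. This determines $\Gs_i$ and $Y_2$. It leaves $Y_1^{[L+b]}$ and $Y_3^{[L+b]}$ independent, with some random laws $\mu$ and $\lambda$.

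The word $\beta_w(z_2)$ is uniform, and $w'$ is in bijection with its last $i$ letters. So $w'$ is uniform and independent of $(u,z_1,z_3)$, and the laws $\mu$ and $\lambda$ are independent. Moreover, $Y_2 = \alpha_{\beta_w(z_2)}$. Given $(u,z_1,z_3,w')$, the first $N_2$ letters of $\beta_w(z_2)$ are still uniform, so $Y_2^{[L+b]}$ takes every value in some coset of $K_0^{[L+b]}$ with probability bounded from below.

Write $F(N) = H(G_i^{[L+b]} \mid \Gs_i)$ for words of length $N$. Denoting convolution by juxtaposition, we have
\[ F(N + N_1 + N_2 + i) \geq \E H(\lambda Y_2 \mu) \quad \text{and} \quad F(N) = \E H(\lambda). \]
For a group element $g$ we have $H(\lambda g \mu) \geq H(\lambda)$, with equality only if $\lambda$ is right-invariant under $g y y'^{-1} g^{-1}$ for all $y, y'$ in the support of $\mu$. Suppose that equality holds for all $g$ in a coset of $K_0^{[L+b]}$, and that the truncation $\mu^{[L]}$ is not a point mass. Then $\lambda$ is right $\Lambda'_L$-invariant by Lemma~\ref{lem:Derived}. By compactness, the sum of $H(\lambda g \mu) - H(\lambda)$ over any coset is therefore bounded away from zero, as long as $\lambda$ has deficiency at least $1/2$ and $H(\mu^{[L]}) \geq 1/4$.

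If the claimed inequality fails for $N$, these two independent events have probabilities bounded from below. So $F$ increases by a positive constant when $N$ increases by $N_1 + N_2 + i = O(i+1)$. As $F$ is bounded, the inequality holds for some $N = O(i+1)$.

It then holds for all larger $N$. Indeed, conditioning on an added prefix of $z$ leaves the section for the shorter word, multiplied on the right by a known element. This does not change the deficiency, since $\Lambda'_L$ is normal in $K$, and removing the conditioning can only decrease it. \qed
\end{proof}

\subsection{Two Copies}

\begin{lemma}
\label{lem:Pairs}
Fix two copies, $(m,n) \in \Z^2$ and $b \geq 1$. Let $\rho$ and $\rho'$ be their first frames at $(m+lt, n+rt)$. Then $\delta_{\Lambda'}(\rho'^{[b]} \mid \rho^{[b]})$ tends to zero in Ces\`aro mean as $t \to \infty$.
\end{lemma}

\begin{proof}
Fix $L \geq b$. For large $t_0$, put $(m_0,n_0) = (m + l t_0, n + r t_0)$ and $R = \lfloor n_0 / C_1 \rfloor$. Let $z$ be the first $n_0$ letters of row $m_0$ in the second copy, and let $u = u_{m_0+1} u_{m_0+2} \cdots$. These are independent and uniform, so Lemma~\ref{lem:Sections} applies to them for $i < R$.

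Let $\Ss$ consist of the next $R$ letters of this row, and the first $n_0 + R$ letters of the same row in the first copy. The first $m_0$ letters of row $m_0$ are in bijection with $y_{m_0}$, and $n_0 \leq m_0 + O(1)$. Hence Lemma~\ref{lem:Decor} gives
\[ I(z ; \Ss) \leq 2R + o(t_0) \leq 3R. \]
Since $u$ is independent of $(z, \Ss)$, the chain rule yields
\[ \sum_{i < R} I \big( G_{i+b}^{[L]} ; \Ss \mid \Gs_i \big) \leq (b+1) \sum_{i \geq 0} I \big( G_i^{[L]} ; \Ss \mid \Gs_i \big) \leq 3(b+1)R. \]

Taking a section at a word of length $b$ maps right $\Lambda'_L$-invariant laws to right $\Lambda'_{L-b}$-invariant laws, and does not increase relative entropy. So Lemma~\ref{lem:Sections} gives $\delta_{\Lambda'_{L-b}}(G_{i+b}^{[L]} \mid \Gs_i) \leq 1$. We add $\Ss$ to the conditioning by~\eqref{eq:Side}, and then apply~\eqref{eq:Share}. As $G_{i+L}$ is the section of $G_{i+b}$ at a fresh uniform word of length $L-b$, we obtain
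\begin{equation}
\label{eq:Average}
\frac1R \sum_{i<R} \delta_{\Lambda'} \big( G_{i+L}^{[b]} \mid \Gs_i, \Ss, G_{i+b}^{[L-b]} \big) \leq (3b+4) |B|^{b-L}.
\end{equation}

Consider row $m_0 + i + L$ and any column between $n_0$ and $n_0 + R$. The conditioning in~\eqref{eq:Average} determines the frame $\rho$ there. It also determines $\alpha_z(u_{m_0+1} \cdots u_{m_0+i+L})$, so $\rho'$ is $G_{i+L}$ multiplied on the left by a known element. Thus the $i$th term of~\eqref{eq:Average} bounds $\delta_{\Lambda'}(\rho'^{[b]} \mid \rho^{[b]})$ at all these positions.

They include $(m+lt,n+rt)$ for all but $O(L)$ values of $t$ in $[t_0, t_0 + R/l)$. The mean over this interval is therefore at most $l(3b+4)|B|^{b-L} + o(1)$. The interval has length proportional to $t_0$, and $L$ is arbitrary, so the claim follows. \qed
\end{proof}

\subsection{Any Number of Copies}

From now on, $\rho = (\rho^1, \ldots, \rho^k)$ and $\tau = (\tau^1, \ldots, \tau^k)$ are tuples, and all operations act coordinatewise.

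\begin{definition}
A \emph{limit diagram} is a family $(\nu_{m,n})_{m,n \in \Z}$ of laws for $(\rho,\tau) \in K^k \times (K^*)^k$ such that
\begin{enumerate}
\item the two maps~\eqref{eq:Steps}, applied with an independent uniform letter, take $\nu_{m,n}$ to $\nu_{m+1,n}$ and $\nu_{m,n+1}$, respectively, and
\item under each $\nu_{m,n}$, the pairs $(\rho^i, \rho^j)$ and $(\rho^i, \rho^j h)$ have the same law for all $i \neq j$ and $h \in \Lambda'$.
\end{enumerate}
\end{definition}

We will show that the rows of a limit diagram are jointly uniform. The second condition is used only through the following lemma.

\begin{lemma}
\label{lem:Quenched}
For every $b$ there is an $N$ such that, under any $\nu_{m,n}$, for $i \neq j$ and an independent uniform $u \in B^N$,
\[ H \big( \beta_{\rho^i(u)}^{[b]}, \beta_{\rho^j(u)}^{[b]} \mid \rho, \tau \big) \geq 2 \log |K_0^{*[b]}| - 1. \]
\end{lemma}

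\begin{proof}
The left side depends only on the law of $(\rho^i,\rho^j)$. Write $u = ww'$ with both parts long. We may fix the frames and replace $\rho^j$ by $\rho^j \prod_w h_w \at w$, where the $h_w \in \Lambda'$ are independent and Haar distributed.

Fix $w$. Given the first $2\kappa+1$ letters of $w'$ and of $h_w(w')$, their remaining letters are independent and uniform, and automorphisms preserve this property. By the random walk fact, the law of our pair over $w'$ and $h_w$ is close to uniform on a coset of $(K_0^{*[b]})^2$. The laws over $w'$ alone are independent random vectors for different $w$. By the law of large numbers, their average over $w$ is close to uniform with high probability. \qed
\end{proof}

Call a subgroup $M \leq (K^{*[a]})^k$ \emph{$I_0$-large} if each of its projections to two coordinates meets $(\Lambda^{*[a]})^2$ in a subgroup of index at most $I_0$.

\begin{lemma}
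\label{lem:Large}
For every $e$ there is a $c \geq e$ with the following property. Let $a \geq c$, let $M \leq (K^{*[a]})^k$ be $I_0$-large, and let $j \leq k$. There is a set of at most $k \log_2 I_0$ exceptional words in $B^{a-c}$ such that, in any tuple in $(B^a)^k$ whose $j$th word has no exceptional prefix, the last $e$ letters of that word can be changed arbitrarily without leaving the $M$-orbit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Derived}, the $k$th closed derived subgroup of $\Lambda^*$ is branching, with some constant $\kappa'$. Put $c = \kappa' + e$.

Let $U$ consist of those $h \in \Lambda^{*[a]}$ such that, for each $i \neq j$, some element of $M$ has coordinate $h$ at $j$ and $1$ at $i$. This is a subgroup of index at most $I_0^k$. An iterated commutator of such elements of $M$, one for each $i \neq j$, is trivial in all coordinates but $j$. Hence $M$ contains the $k$th derived subgroup of $U$, acting on coordinate $j$ alone.

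The intersection of $U$ with the direct product $(\Lambda^*_{a-c})^{[a]}$ has index at most $I_0^k$ in that product. So it projects onto the factor $\Lambda^{*[c]}$ at all but $k \log_2 I_0$ words of $B^{a-c}$. At these nonexceptional words, its $k$th derived subgroup projects onto that of $\Lambda^{*[c]}$, which can change the last $e$ letters arbitrarily. \qed
\end{proof}

\begin{lemma}
\label{lem:Tuples}
Let $(\rho,\tau)$ have one of the laws of a limit diagram, and let $v \in B^e$ be independent and uniform. Then $\tau(v)$ is uniform in $(B^e)^k$.
\end{lemma}

\begin{proof}
Fix $\eta \in (0,1)$, and put $C_2 = 2k \log(|B|!) + 1$ and $I_0 = |B|^{k^2 (C_2+2)/\eta}$. Take $c$ from Lemma~\ref{lem:Large}, and $a \geq c$ so large that $k^2 |B|^{c-a} \log_2 I_0 \leq \eta$. Let $Q = (K^{*[a]})^k$ and $\epsilon = \eta / (2|Q|)$. Translate the indices so that the given law is $\nu_{0,a-e}$.

Under $\nu_{m,0}$, let $W \in (B^a)^k$ be the image under $\tau$ of an independent uniform word, and let $\xi_m(\rho)$ be the law of $W$ given $\rho$. We have to show that in row $0$, the last $e$ letters of the $k$ words of $W$ are jointly uniform. We do this by finding a large group of approximate symmetries of $\xi_m(\rho)$. Distances between laws are in total variation.

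\paragraph{Stabilization Stage.}
Increasing $m$ along $u$ replaces $\rho$ by $\rho|_u$ and $W$ by $\beta_{\rho(u)}(W)$. Hence $H(W \mid \rho)$ is nondecreasing in $m$. Choose $m_1 \leq 0$ and $b$ so that $H(W \mid \rho^{[b]})$ in row $m_1$ is close to the infimum of $H(W \mid \rho)$ over all rows. Let $\bar\xi(\rho^{[b]})$ be the corresponding conditional law. If the approximation is good enough, Pinsker's inequality gives
\begin{equation}
\label{eq:Stable}
\E \big\| \beta_{\rho(u)} \xi_m(\rho) - \bar\xi \big( (\rho|_u)^{[b]} \big) \big\| \leq \epsilon^2
\end{equation}
for every $m < m_1$, where $\rho$ is taken from $\nu_{m,0}$ and $u \in B^{m_1-m}$ is uniform. Take $N$ from Lemma~\ref{lem:Quenched} for the length $a+b$, and fix $m = m_1 - N$.

Let $M(\rho) \leq Q$ be generated by the elements that move $\xi_m(\rho)$ by at most $2\epsilon$. Every element of $M(\rho)$ moves $\xi_m(\rho)$ by at most $2\epsilon|Q| = \eta$.

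\paragraph{Counting Stage.}
We start $b$ columns earlier. Take $(\rho,\tau)$ from $\nu_{m,-b}$, and independent uniform $u \in B^N$ and $v \in B^b$. The first frames at $(m,0)$ are $\rho_v = \alpha_{\tau(v)} \rho$. Put $g = \beta_{\rho(u)}$ and $h = \beta_{\rho_v(u)}^{[a]}$. By~\eqref{eq:Sections},
\[ h = (g|_{\tau(v)})^{[a]} \qquad \text{and} \qquad \rho_v|_u = \alpha_{g(\tau(v))} \, \rho|_u. \]
Let $\chi = (g^{[b]}, (\rho|_u)^{[b]})$. This variable does not depend on $v$, and $H(\chi) \leq (C_2 - 1) |B|^b$. The variable $\Gs = (\rho,\tau,v,\chi)$ determines $(\rho_v|_u)^{[b]}$.

Fix $i \neq j$. By Lemma~\ref{lem:Quenched}, the pair $(g^i,g^j)^{[a+b]}$ has deficiency at most $1$ for the group $(\Lambda^*_b)^2$, given $(\rho,\tau)$. By~\eqref{eq:Side}, this deficiency is at most $C_2 |B|^b$ when $\chi$ is also given. As $v$ ranges over $B^b$, both $\tau^i(v)$ and $\tau^j(v)$ take every value once. So the subadditivity that gave~\eqref{eq:Share} now gives
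\begin{equation}
\label{eq:Bounded}
\delta_{\Lambda^* \times \Lambda^*} \big( (h^i,h^j) \mid \Gs \big) \leq C_2.
\end{equation}
It is essential that this bound depends on neither $a$ nor $b$.

By~\eqref{eq:Stable}, with probability at least $1 - \epsilon$ the law $h \xi_m(\rho_v)$ is within $\epsilon$ of a law determined by $\Gs$. On this event, $h$ lies in a left coset of $M(\rho_v)$ determined by $\Gs$. Let $M_{ij}$ be the intersection of $(\Lambda^{*[a]})^2$ with the projection of $M(\rho_v)$ to coordinates $i$ and $j$. Given $\Gs$ and its coset modulo $(\Lambda^{*[a]})^2$, the pair $(h^i,h^j)$ then has entropy at most
\[ \E \log |M_{ij}| + 1 + \epsilon \log |Q| \leq \E \log |M_{ij}| + 2. \]
With~\eqref{eq:Bounded}, this shows that the logarithm of the index of $M_{ij}$ has expectation at most $C_2 + 2$. By Markov's inequality, $M(\rho_v)$ is $I_0$-large with probability at least $1 - \eta$.

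\paragraph{Transport Stage.}
Call a law on $(B^a)^k$ \emph{good} if the last $e$ letters of all words are jointly uniform and independent of the earlier letters. Each single word of $W$ is uniform given the frames. So when $M(\rho_v)$ is $I_0$-large, $\xi_m(\rho_v)$ gives mass at most $\eta$ to the tuples that have an exceptional prefix.

The law $\xi_m(\rho_v)$ is also within $\eta$ of its average over $M(\rho_v)$. By Lemma~\ref{lem:Large}, it is thus within $3\eta$ of a good law. Passing from row $m$ to row $0$ applies a tuple of automorphisms that depends only on $\rho_v$ and fresh controls, and automorphisms preserve good laws. Hence the law in the statement is within $4\eta$ of uniform, and $\eta$ was arbitrary. \qed
\end{proof}

\section{Checking the Conditions}
\label{sec:Check}

We verify the two conditions for random rules, and for three explicit families:
\begin{align}
\phi(a,b,c) &= a + b^2 + c && \text{on } \Z_q, \ q \text{ an odd prime}, \label{eq:Quad} \\
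\phi(a,b_1b_2,c) &= a + b_1 b_2 + c && \text{on } \Z_2, \label{eq:Bin} \\
\phi(a,b,c) &= \pi_b(a + c) && \text{on } \Z_q, \ q \geq 5. \label{eq:Swap}
\end{align}
In the last family, $\pi_0$ exchanges $0$ and $1$, and the other $\pi_b$ are the identity. All three local rules are symmetric under reflection.

For a general rule, define the permutations $\sigma_{b,c,c'} = \phi(\cdot,b,c) \circ \phi(\cdot,b,c')^{-1}$ of $A$. For $b, \tilde b \in A^{d-1}$, let $\Gamma(b,\tilde b)$ be the bipartite graph on two copies of $A^2$ in which $(a,\tilde a)$ is joined to $(c,\tilde c)$ if $\phi(a,b,c) = \phi(\tilde a,\tilde b,\tilde c)$. Consider the following properties.
\begin{itemize}
\item[(A)] We have $q \geq 5$, the $\sigma_{b,c,c'}$ generate a group containing $\Alt(A)$, and $\sigma_{b,c,c'} \neq \sigma_{b',c,c'}$ for some $c, c'$ and some $b, b'$ that differ only in their first symbol.
\item[(B)] The graph $\Gamma(b,\tilde b)$ is connected whenever $b \neq \tilde b$.
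\end{itemize}

The rule~\eqref{eq:Swap} satisfies (A). Its permutations include the cycle $T(a) = a+1$ for $b \neq 0$, and $\pi_0 T \pi_0$ for $b = 0$. Their quotient is a $3$-cycle on consecutive points, and its conjugates under the powers of $T$ generate $\Alt(A)$.

\subsection{Branching}

\begin{lemma}
\label{lem:Branch}
If a rule and its reflection satisfy (A), then the CA is branching. The rules \eqref{eq:Quad} and \eqref{eq:Bin} are also branching.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $K$. We first change coordinates. Number the symbols of a left-infinite word as $x_1, x_2, \ldots$ from right to left. A letter $z$ placed to its right supplies symbols $x_0, \ldots, x_{1-d}$, and defines an automorphism over $A$ by
\[ g_z(x)_n = \phi(x_n,\ x_{n-1} \cdots x_{n-d+1},\ x_{n-d}). \]
Define groups $G$ and $G_0$ from the $g_z$ as $K$ and $K_0$ were defined from the $\alpha_z$.

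Group the symbols into letters $X_1, X_2, \ldots$, and put $\Psi(X)_i = f^{i-1}(X_i \cdots X_1)$. This is an automorphism over $B$, and for every letter $z$ we have $\alpha_z \Psi = \Psi g_z = \Psi|_z$. Therefore $\Psi$ conjugates $G$ to $K$ and $G_0$ to $K_0$, and it conjugates $h \at z$ to $(\Psi g_z h g_z^{-1} \Psi^{-1}) \at z$. So it is enough to find a branching subgroup $\Lambda$ of $G$, over the alphabet $A$. We will use that, for every length, each $g_z$ is the section of some $g_{z'}$ at some word of that length.

\paragraph{Rules satisfying (A).}
Regard permutations of $A$ as automorphisms that act on the first symbol only. If $z$ and $z'$ differ only in $x_{1-d}$, then $g_z g_{z'}^{-1}$ is such a permutation, and every $\sigma_{b,c,c'}$ arises in this way. So $\Alt(A) \leq G_0$. Let $\Lambda$ be its closed normal closure in $G$.

If $z$ and $z'$ differ only in $x_{2-d}$, then $s = g_z g_{z'}^{-1}$ changes only two symbols. Its sections $s|_a$ are permutations $\sigma_{b,c,c'}$, in which the first symbol of $b$ runs through $A$ as $a$ does. By (A), we can choose $s$ and a $3$-cycle $\gamma$ so that the sections of $s$ are not constant on the support of $\gamma$. Cancel the action of $s \gamma s^{-1}$ on the first symbol by another $3$-cycle. We obtain $h \in \Lambda$ that changes only the second symbol, and does so for at least one and at most three values of the first symbol. Let $a$ be one of these values.

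Products of the elements $s$ and of $\Alt(A)$ can fix $a$ and have any $\sigma_{b,c,c'}$ as their section at $a$, hence also any even permutation. As $\Alt(A)$ normalizes no nontrivial abelian group of permutations, $h$ has a conjugate $h'$ of the same form such that $h'|_a$ does not commute with $h|_a$. Since $q \geq 5$, a further conjugation by $\Alt(A)$ makes $a$ the only value for which both $h$ and $h'$ act. Then $[h,h'] = \sigma \at a$ for an even permutation $\sigma \neq 1$. By conjugation, $\Alt(A) \at a \subset \Lambda$ for all $a$.

The closed group of all $h$ with $h \at a \in \Lambda$ for all $a$ is normalized by each $g_z$, and contains $\Alt(A)$. So it contains $\Lambda$. It follows that $\Lambda \at w \subset \Lambda$ for all $w$, and that $\Lambda$ is transitive on infinite words.

\paragraph{The polynomial rules.}
Let $\Fs_m$ be the set of all $A$-valued functions of the first $m$ symbols. For $\psi \in \Fs_{n-1}$, let $\langle n : \psi \rangle$ be the automorphism that adds $\psi$ to the $n$th symbol. Let $V_n$ be the vector space of those $\psi$ for which it lies in $G_0$. We will show that $1 \in V_n$ for all $n$, and that $\Fs_m \subset V_{m+c}$ for all $m$ and some constant $c$.

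This suffices. Let $\Lambda$ consist of all $h$ with $h \at w \in G_0$ for every $w$. The elements $\langle n : 1 \rangle$ move $w$ to any word of the same length with trivial section, so $\Lambda$ is normalized by each $g_z$. It satisfies $\Lambda \at w \subset \Lambda$, and it contains $\langle n : 1 \rangle$ for all $n \geq c$.

Fix one $g = g_z$. Write $\tilde\psi = \psi \circ g^{-1}$, and let $\zeta_n$ be the $n$th coordinate of $g^{-1}$. It equals the $n$th symbol plus an element of $\Fs_{n-1}$.

For the rule~\eqref{eq:Quad}, varying $x_{-1}$ shows that $1 \in V_1$. The conjugate $g \langle n : \psi \rangle g^{-1}$ adds
\[ \big( \tilde\psi,\ 2 \tilde\psi \zeta_n + \tilde\psi^2,\ \tilde\psi \big) \]
to the symbols $n$, $n+1$, $n+2$. Its commutator with $\langle n : \psi' \rangle$ shows that $\psi, \psi' \in V_n$ implies $\tilde\psi \psi' \in V_{n+1}$. Thus $1 \in V_n \subset V_{n+1}$ for all $n$, and the conjugate with $\psi = 1$ gives $\zeta_n \in V_{n+1}$. Taking products, we find in $V_{m+q-1}$ a monic polynomial in the $m$th symbol, with coefficients in $\Fs_{m-1}$, of each degree less than $q$. So $\Fs_{m-1} \subset V_{m+q-1}$ implies $\Fs_m \subset V_{m+q}$, and we can take $c = q$.

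For the rule~\eqref{eq:Bin}, varying $x_{-2}$, and varying $x_{-1}$ with $x_0 = 0$, shows that $1 \in V_1$ and $1 \in V_2$. The conjugate $g \langle n : \psi \rangle g^{-1}$ adds
\[ \tilde\psi \cdot ( 1,\ \zeta_{n-1},\ \zeta_{n+1},\ 1 ) \]
to the symbols $n, \ldots, n+3$, where $\zeta_0 = x_0$. Its commutator with $\langle n+1 : \psi' \rangle$ shows that $\psi \in V_n$ and $\psi' \in V_{n+1} \cap \Fs_{n-1}$ imply $\tilde\psi \psi' \in V_{n+2}$. Thus $1 \in V_n$ for all $n$. Flipping the $n$th symbol changes $\zeta_{n+1}$ by $\zeta_{n-1}$, so for $\psi = 1$ the commutator with $\langle n : 1 \rangle$ gives $\zeta_{n-1} \in V_{n+2}$. Using $1, \zeta_m \in V_{m+3}$, we see that $\Fs_{m-1} \subset V_{m+4}$ implies $\Fs_m \subset V_{m+5}$, and we can take $c = 5$. \qed
\end{proof}

\subsection{Twisting}

\begin{lemma}
\label{lem:Twist}
Every rule satisfying (B) is twisting, and so are the rules \eqref{eq:Quad}, \eqref{eq:Bin} and \eqref{eq:Swap}.
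\end{lemma}

\begin{proof}
We may assume $j \geq 2$, and we take $J = j+1$. For a false pair $(X,\tilde X)$, put $x = f^{J-1}(X)$ and $\tilde x = f^{j-1}(\tilde X)$. In this proof, words are indexed by symbols, starting from $0$.

For $i < dJ$, there is a left move $\Lm_i$ that gives $x_i$ any chosen value and keeps the rest of $x$. It changes $X$, $\tilde x$ and $\tilde X$ only at positions up to $i$. For $i \geq d$, there is a right move $\Rm_i$ with the same effect on $x$. It changes $\tilde x$ only from position $i$ on, $X$ only from $i + d(J-1)$ on, and $\tilde X$ only from $i + d(j-1)$ on.

Call $i < dj$ \emph{free} if, starting from any false pair, moves can give $\tilde X_i$ any value while restoring $\tilde X_{(i,dj)}$ and the first half of $X$. We show that every $i$ with $2d \leq i < dj$ is free. By treating these positions from right to left, and then restoring $X$ by a right move, we see that each class of false pairs has degree at least $|B|^{j-2}$. Note that right moves never disturb what has to be restored.

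\paragraph{Connected graphs.}
Put $b = x_{(i,i+d)}$ and $\tilde b = \tilde x_{(i,i+d)}$. The pairs $(x_i,\tilde x_i)$ and $(x_{i+d},\tilde x_{i+d})$ form an edge of $\Gamma(b,\tilde b)$, and the moves $\Lm_i$ and $\Rm_{i+d}$ can replace it by any adjacent edge. If the graph is connected, we can return to the original $x$ with any value of $\tilde x_i$, or alternatively any value of $\tilde x_{i+d}$. These moves keep $X_{(i,i+dJ)}$ and $\tilde X_{(i,i+dj)}$. So $X$ is restored, and $\tilde X_i$ takes every value as $\tilde x_i$ does.

Under (B), only the case $b = \tilde b$ remains. Then $x_i \neq \tilde x_i$, so the graph at position $i-1$ is connected. We use it first to make $\tilde x_{i+d-1} \neq x_{i+d-1}$.

For the rule~\eqref{eq:Swap}, the graph is connected if exactly one of $b$ and $\tilde b$ is $0$. Its edges are then given by $\tilde a + \tilde c = \pi_0(a+c)$. Moving $(a,c)$ around the square with opposite corners $(0,0)$ and $(-1,-1)$ changes $\tilde a$ by $\pm(\pi_0(0) - 2\pi_0(-1) + \pi_0(-2)) = \pm 1$.

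We reach this case by right moves. First set $x_{i-1} = 0$. If now $\tilde x_{i-1} \neq 0$, choose $x_i$ so that $x_i$ and $\tilde x_i$ are both nonzero, and set $x_{i+1} = 0$. Then $\tilde x_{i+1} = -\tilde x_{i-1} \neq 0$. If $\tilde x_{i-1} = 0$, set $x_i = x_{i+1} = 0$. Then $\tilde x_i \neq 0$ by falsity, so $\tilde x_{i+1} = 1$.

\paragraph{The polynomial rules.}
We show that position $i-1$ is free. If $z = f^e(Z)$ with $e \geq 1$, then for these rules
\[ z_{i-1} = Z_{i-1} + \psi(Z_{[i,\, i-1+de)}) + Z_{i-1+de} \]
for some function $\psi$. Consider a sequence of moves $\Lm_i$, $\Rm_{i-1}$ and $\Rm_i$ in which the amounts added to $x_i$ by left moves sum to zero, and let $Z$ be $X$ or $\tilde X$. Each left move adds its amount also to $Z_i$, and right moves do not touch $Z_{i-1}$ or the arguments of $\psi$. Hence the net change of $Z_{i-1}$ is the total change of $z_{i-1}$ during the left moves.

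For $X$ this is zero, and so the first half of $X$ is restored. For $\tilde X$ it is the total change of $\Delta_{i-1}$ during the left moves, where $\Delta = \tilde x - x$.

For the rule~\eqref{eq:Quad}, we have $\Delta_{n-1} + \Delta_{n+1} + \Delta_n (2 x_n + \Delta_n) = 0$ for all $n$. Adding $s$ by $\Lm_i$ changes $\Delta_{i-1}$ by $-2s\Delta_i$ and keeps $\Delta_i$. Adding $t$ by $\Rm_{i-1}$ changes $\Delta_i$ by $-2t\Delta_{i-1}$ and keeps $\Delta_{i-1}$. So adding $s$, $t$ and $-s$ by $\Lm_i$, $\Rm_{i-1}$ and $\Lm_i$ changes $\tilde X_{i-1}$ by
\[ -4st(\Delta_{i-1} - 2s\Delta_i). \]
Since $(\Delta_{i-1},\Delta_i) \neq (0,0)$, some $s$ makes the coefficient of $t$ nonzero, and then every change is possible.

For the rule~\eqref{eq:Bin}, consider the pair $(\Delta_{i-1},\Delta_{i+1})$. A flip by $\Lm_i$ adds its second entry to the first, and a flip by $\Rm_i$ adds the first to the second. The sequence $\Lm_i, \Rm_i, \Lm_i, \Rm_i$ therefore flips $\tilde X_{i-1}$ if the entries differ. If the pair is $(1,1)$, the same sequence turns it into $(1,0)$.

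If the pair is $(0,0)$, then $\Delta_i = 1$ by falsity. While $\Delta_{i-1} = 0$, we have
\[ \Delta_i = \Delta_{i-3} + x_{i-1} \Delta_{i-2} \quad \text{and} \quad \Delta_{i+1} = \Delta_{i-2} + x_{i-1} \Delta_i. \]
Thus $x_{i-1} = \Delta_{i-2}$, and a flip by $\Rm_{i-1}$ turns the pair into $(0,1)$. \qed
\end{proof}

\subsection{Random Rules}

\begin{lemma}
\label{lem:Random}
For fixed $d$, a uniformly random bipermutive rule satisfies (A) and (B) with probability tending to $1$ as $q \to \infty$.
\end{lemma}

\begin{proof}
We use the following observation twice. Let $\omega_1, \ldots, \omega_n$ be random permutations of a set $\Omega$, where $n \geq q/30$ and $|\Omega| \leq q^6$. Suppose that, given the earlier permutations, $\omega_i$ maps any given point into any given set of size at most $|\Omega|/2$ with probability at most $3/5$. Then they generate a transitive group, except with probability exponentially small in $q$. Indeed, while the orbit of a given point has size at most $|\Omega|/2$, Markov's inequality shows that the next permutation enlarges it by a factor of at least $6/5$ with probability at least $1/4$. Only $O(\log q)$ such steps are needed, and there can be only one orbit of size greater than $|\Omega|/2$.

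The rule consists of $q^{d-1}$ independent uniform Latin squares, and the law of each is invariant under permutations of its output symbols. So the $\sigma_{b,0,1}$ are independent permutations without fixed points, and their laws are invariant under conjugation. The image of a given $6$-tuple of distinct points is disjoint from it with probability $1 - O(1/q)$, and is then uniform among such tuples. By the observation, the group generated is $6$-transitive with high probability. It then contains $\Alt(A)$, because the only finite $6$-transitive groups are the symmetric and alternating groups (a consequence of the classification of finite simple groups, see \cite{Ca99}). Two of the $\sigma_{b,0,1}$ coincide with probability at most $1/(q-1)$. This proves (A).

For (B), fix the squares of $b$ and $\tilde b$, and compose the second with a uniform permutation $\pi$ of the outputs. For $c \in A$, the paths from $(0,\tilde a)$ through $(c,\tilde c)$ to $(1,\tilde a')$ define a permutation $\omega_c : \tilde a \mapsto \tilde a'$. It is determined by the two symbols $\pi^{-1}(\phi(0,b,c))$ and $\pi^{-1}(\phi(1,b,c))$. For given $\tilde a$ and $\tilde a'$, the equation $\omega_c(\tilde a) = \tilde a'$ determines the second symbol from the first.

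Choose greedily $\lfloor q/20 \rfloor$ values of $c$ for which all the symbols $\phi(0,b,c)$ and $\phi(1,b,c)$ are distinct. Given the values of $\pi^{-1}$ for the earlier choices, $\omega_c(\tilde a) = \tilde a'$ has probability at most $1/(0.9q - 1)$. The observation applies to the permutations $\omega_{c_1}^{-1} \omega_c$, where $c_1$ is the first choice. So all vertices $(0,\tilde a)$ lie in one component, and the graph is connected. A union bound over $b$ and $\tilde b$ completes the proof. \qed
\end{proof}

\section{Physical Universality}

We now assemble the main results.

\begin{theorem}
\label{thm:Main}
Let $f$ be a bipermutive CA that is branching and twisting, and let $D, E \subset \Z$ be finite. Along a set of times of density one, the function implemented by a uniformly random gadget converges in distribution to a uniformly random function from $A^D$ to $A^E$. In particular, $f$ is physically universal.
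\end{theorem}

\begin{proof}
After a reflection, we may assume $l \geq r$. We may also enlarge $D$ to an interval of $p \geq 1$ letters, since fixing the added cells restricts a uniform function to a uniform function. In the construction of Section~\ref{sec:Coupled}, take one copy for each of the $k = |B|^p$ inputs.

Lemma~\ref{lem:Pairs} provides countably many bounded nonnegative sequences with Ces\`aro limit zero. So there is a set $\mathcal{T} \subset \N$ of density one along which they all tend to zero. By compactness, every sequence tending to infinity in $\mathcal{T}$ has a subsequence along which, for all $(m,n)$, the law of the frames at $(m+lt,n+rt)$ converges to some $\nu_{m,n}$. These laws form a limit diagram. The first condition holds because the maps~\eqref{eq:Steps} are continuous, and the second by the choice of $\mathcal{T}$.

By Lemma~\ref{lem:Tuples}, for all $m$, $n$ and $e$, the $e$ letters that follow $(m+lt,n+rt)$ in its row become jointly uniform in the $k$ copies as $t \to \infty$ in $\mathcal{T}$. By the triangle property, the same holds for segments of antidiagonals. Since translation by $(lt,rt)$ is a pure translation in time, the contents of any fixed interval of cells at time $dt$ become jointly uniform. The CA preserves the uniform measure, so this extends to the times $dt + i$ with $0 \leq i < d$. The contents of $E$ in the $k$ copies are exactly the table of the implemented function. \qed
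\end{proof}

\begin{theorem}
\label{thm:Random}
Fix $l, r \geq 1$. Among the bipermutive CA on $q$ symbols with neighborhood $[-l,r]$, the proportion that satisfy the conclusion of Theorem~\ref{thm:Main}, and hence are physically universal, tends to $1$ as $q \to \infty$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:Random} to the rule and to its reflection, and then use Lemmas \ref{lem:Branch} and~\ref{lem:Twist}. \qed
\end{proof}

\begin{theorem}
\label{thm:Small}
The rules \eqref{eq:Quad}, \eqref{eq:Bin} and \eqref{eq:Swap} are physically universal. There is a one-dimensional physically universal CA of radius $1$ on every alphabet with at least three symbols, and one of radius $2$ on the binary alphabet.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas \ref{lem:Branch} and~\ref{lem:Twist} and Theorem~\ref{thm:Main}. The rules \eqref{eq:Quad} and \eqref{eq:Swap} cover $q = 3$ and $q \geq 5$ with radius $1$. The rule~\eqref{eq:Bin} with neighborhood $[-1,2]$ has radius $2$. Grouping its cells into pairs preserves physical universality, and gives radius $1$ for $q = 4$. \qed
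\end{proof}

\section{Final remarks}

Janzing \cite{Ja10} measures the free energy needed for a task by the negative logarithm of the probability that random surroundings perform it. By Theorem~\ref{thm:Main}, in our automata this cost tends to $q^{|D|} |E| \log_2 q$ bits for every function, along a set of times of density one. This is the size of the table of the function. No CA can make all functions cheaper than that at a common time, since their probabilities sum to one.

A gadget for a given function can be found by exhaustive search, but the compactness arguments above say nothing useful about the waiting time.

\begin{question}
Is a typical bipermutive CA physically universal in time polynomial in the diameter of $D \cup E$ and the circuit complexity of the function? Does the convergence in Theorem~\ref{thm:Main} hold along all times?
\end{question}

The Decorrelation Lemma is proved by counting preimages, so our argument does not apply to reversible rules.

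\begin{question}
Are almost all reversible block CA on a large alphabet physically universal?
\end{question}

Finally, Theorem~\ref{thm:Small} leaves open only two symbols with radius one. The bipermutive rules of this kind are affine, so they implement only affine functions. Rule 30 is permutive on one side, whereas our proof needs free controls on both.

\begin{question}
Is some elementary CA physically universal? Is Rule 30?
\end{question}

\end{document}
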